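\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{(-\Delta)_\Omega^s}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PV}{\mathrm{P.V.}}
\newcommand{\loc}{\mathrm{loc}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodic pairs: a short proof]{Ergodic pairs for censored fractional Hamilton-Jacobi equations: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Quaas and Topp on large solutions of discounted and ergodic Hamilton-Jacobi equations driven by the censored fractional Laplacian. On a bounded domain, the kernel of this operator is bounded below by a positive constant. Subtracting that constant turns the ergodic problem into a single discounted problem, so no vanishing discount limit is needed. One comparison principle, derived from convexity, then gives the blow-up rate, minimality, partial uniqueness and the formula for the ergodic constant. The only regularity results we quote are linear. The proof also covers sources that are merely continuous.
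\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $\Omega\subset\R^N$ is a bounded domain of class $C^2$, $s\in(1/2,1)$, and $K(z)=C_{N,s}|z|^{-N-2s}$ is the kernel of the fractional Laplacian $(-\Delta)^s$. The \textsl{censored fractional Laplacian}
$$
\Ls u(x)=\PV\int_\Omega (u(x)-u(y))K(x-y)\,dy
$$
is associated with the stable process whose jumps out of $\Omega$ are suppressed \cite{BBC}. Given $s+1/2<m\le 2s$ and $f\in C(\Omega)$, the \textsl{ergodic problem} asks for a function $u$ and a constant $c$ such that
\begin{equation}\label{E}\tag{$\mathbf{E}$}
\Ls u+|Du|^m=f-c\quad\text{in }\Omega
\end{equation}
in the viscosity sense, and
\begin{equation}\label{BU}\tag{$\mathbf{BU}$}
u(x)\to+\infty\quad\text{as }x\to\partial\Omega.
\end{equation}
A function satisfying \eqref{BU} is called \textsl{large}.

Lasry and Lions \cite{LL} solved the corresponding problem for the Laplacian. Quaas and Topp \cite{QT} carried their approach over to \eqref{E}. They first construct large solutions of the \textsl{discounted problem}
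\begin{equation}\label{P}\tag{$\mathbf{P}_\lambda$}
\lambda u+\Ls u+|Du|^m=f\quad\text{in }\Omega,\qquad\lambda>0,
\end{equation}
and then let $\lambda\to0$. Our purpose is to prove their two main theorems in a simpler way.

To state them, let $d$ be the distance to $\partial\Omega$ and $\gamma=(2s-m)/(m-1)\in[0,1)$, so that
\begin{equation}\label{exp}
(\gamma+1)(m-1)=2s-1,\qquad(\gamma+1)m=\gamma+2s.
\end{equation}
Put $g=d^{-\gamma}$ and $\gamma_*=\gamma$ if $\gamma>0$. Put $g=-\log d$ and $\gamma_*=1$ if $\gamma=0$. A function $v\in C(\Omega)$ is in the \textsl{$\gamma$-class} if $v/g$ is bounded near $\partial\Omega$. We always assume that
\begin{equation}\label{f}
f\in C(\Omega)\text{ is bounded below},\qquad \lim_{x\to\partial\Omega}d(x)^{\gamma+2s}f(x)=C_1\in[0,\infty).
\end{equation}
Let $C_0$ be the unique positive root $t$ of
\begin{equation}\label{C0}
(\gamma_*t)^m-b_{-\gamma}\,\gamma_*t=C_1,
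\end{equation}
where $b_{-\gamma}>0$ is given by \eqref{ba} below. It depends only on $N,s,m$ and $C_1$.

\begin{teo}[{\cite[Theorem 1.1]{QT}}]\label{teo1}
For every $\lambda>0$, problem \eqref{P} has a large solution $u$, which belongs to $C^{1,\alpha}_{\loc}(\Omega)$ for some $\alpha>0$. It lies below every large solution, and it is the only large solution in the $\gamma$-class. Moreover,
\begin{equation}\label{rates}
\lim_{x\to\partial\Omega}\frac{u(x)}{g(x)}=C_0,\qquad |Du|\le C_*d^{-\gamma-1}\ \text{ near }\partial\Omega,
\end{equation}
where $C_*$ depends only on $\Omega,N,s,m$ and $C_1$.
\end{teo}

\begin{teo}[{\cite[Theorem 1.2]{QT}}]\label{teo2}
Problem \eqref{E}-\eqref{BU} has a solution $(u,c)\in C^{1,\alpha}_{\loc}(\Omega)\times\R$ satisfying \eqref{rates}. If $f$ is locally H\"older continuous, then $u\in C^{2s+\alpha}_{\loc}(\Omega)$ for some $\alpha>0$. The constant is given by
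\begin{equation}\label{char}
c=\min\{\rho:\ \Ls v+|Dv|^m\ge f-\rho\text{ in $\Omega$ for some large }v\in C(\Omega)\}.
\end{equation}
If $(v,c')\in C(\Omega)\times\R$ is any solution of \eqref{E}-\eqref{BU}, then:
\begin{itemize}
\item \textbf{Minimality:} $u-M\le v$ in $\Omega$ for some $M>0$.
\item \textbf{Partial uniqueness:} if $c'=c$, or if $v$ is in the $\gamma$-class, then both of these properties hold and $v-u$ is constant.
\end{itemize}
\end{teo}

In \cite{QT} the second theorem is proved for locally H\"older $f$, and its extension to continuous $f$ is anticipated.

The proof rests on three observations. The first is that
$$
K(x-y)\ge\kappa_0:=C_{N,s}\operatorname{diam}(\Omega)^{-N-2s}\quad\text{for }x,y\in\Omega,
$$
and that
\begin{equation}\label{key}
\Ls u(x)+\kappa_0\int_\Omega u=\kappa_0|\Omega|\,u(x)+\PV\int_\Omega(u(x)-u(y))\big(K(x-y)-\kappa_0\big)\,dy.
\end{equation}
The right-hand side has a nonnegative kernel and a positive discount factor. Hence \eqref{E}, with the free additive constant fixed by $\kappa_0\int_\Omega u=c$, is itself a discounted problem. Theorem \ref{teo2} follows from this in a few lines, which replace Sections 4 and 5 of \cite{QT}.

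The second observation is that, by convexity, every large supersolution lies above every subsolution that is $O(g)$, provided one of them is $C^2$ (Proposition \ref{comp}). It therefore does not matter how a solution is constructed, and we use Schauder's fixed point theorem. Neither Perron's method nor doubling of variables is needed.

The third is that one blow-up argument provides both the interior gradient bound and the input for the sharp bound at the boundary (Lemma \ref{local}).

\subsection{Literature review and further discussion.}
The closest work is \cite{QT}, which contains the only other proof we know. We use none of its results. Large solutions were studied earlier in \cite{DQT} for Hamilton-Jacobi equations with the full fractional Laplacian, and in \cite{CH,RT} for semilinear censored equations. For the nonlocal ergodic problem in $\R^N$, see \cite{BT}.

Several of our tools are borrowed. A lower bound on a transition kernel is known as a Doeblin condition. Its use to reduce an average cost problem to a discounted one is classical for Markov decision processes; see Ross \cite{Ross} and Dynkin and Yushkevich \cite[Chapter 7]{DY}. Identity \eqref{key} is that reduction for $\Ls$.

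Proposition \ref{comp} is a variant of a convexity argument of Marcus and V\'eron \cite{MV}, which appears in \cite[Lemma 3.4]{QT} in combination with Perron's method. Our bounded subsolutions imitate the barriers $(d+\delta)^{-\gamma}$ of \cite{LL}. The shift is made in the variable $d^\beta$, which is also the building block of the lower barriers in \cite{QT,RT}, and we estimate the result with the convexity inequality of \cite{CC}. Asymptotics like those of Lemma \ref{power}, and the computation on the half-line, are known \cite{BBC,CW,QT}. We include a proof because it is short when no rate of convergence is required.

The rescaling in Lemma \ref{local} follows the method of Gidas and Spruck \cite{GS}. Liouville theorems for the limit equation are obtained in \cite{BQT} by the Ishii-Lions method. We need only the easy case in which the gradient attains its maximal length.

Like \cite{QT}, we leave open whether every large solution is in the $\gamma$-class.

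\smallskip

Section \ref{sectec} contains the barriers and the gradient estimates. Section \ref{secdis} solves the discounted problem and proves Theorem \ref{teo1}. Sections \ref{secerg} and \ref{secqual} deduce Theorem \ref{teo2}.

\section{Technical lemmas}\label{sectec}

We replace $d$ by $\zeta(d)$, where $\zeta$ is smooth, concave and nondecreasing, equals the identity near $0$, and is constant beyond a small threshold. This does not affect the theorems. Then $d\in C^2(\overline\Omega)$ by \cite[Lemma 14.16]{GT}, $d$ is $1$-Lipschitz and comparable to the true distance, and $0<d\le\min\{\operatorname{dist}(\cdot,\partial\Omega),1/e\}$ in $\Omega$. In particular $g\ge1$ and $g\in C^2(\Omega)\cap L^1(\Omega)$. We write $\Omega_\delta=\{d>\delta\}$.

Functions on $\Omega$ are extended by zero, so that
\begin{equation}\label{kill}
(-\Delta)^su=\Ls u+ku\quad\text{in }\Omega,\qquad k(x)=\int_{\R^N\setminus\Omega}K(x-y)\,dy\le Cd(x)^{-2s}.
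\end{equation}
Since $k$ is smooth in $\Omega$, this defines $\Ls u$ as a distribution for $u\in L^1(\Omega)$.

To treat both problems at once, fix $\lambda>0$ and $\kappa\in[0,\kappa_0]$, and put
$$
\cL u(x)=\lambda u(x)+\PV\int_\Omega(u(x)-u(y))\big(K(x-y)-\kappa\big)\,dy,\qquad F[u]=\cL u+|Du|^m.
$$
Then $F$ is convex, $F[u+a]=F[u]+\lambda a$ for constants $a$, and
\begin{equation}\label{Z}
\cL u=\Ls u+Zu,\qquad Zu:=(\lambda-\kappa|\Omega|)u+\kappa\int_\Omega u.
\end{equation}

We use the usual notion of viscosity solution. Let $H$ and $h$ be continuous and let $v\in C(\Omega)\cap L^1(\Omega)$. We say that $\Ls v+H(Dv)\ge h$ if, whenever $\varphi\in C^2$ touches $v$ from below at $x$ in a ball $B\Subset\Omega$ centered at $x$, the inequality holds at $x$ with $v$ replaced by $\varphi$ in $B$. As $B$ shrinks, the nonlocal term decreases to $\Ls v(x)\in[-\infty,\infty)$, by monotone convergence. The definition is thus equivalent to
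$$
\Ls v(x)+H(D\varphi(x))\ge h(x)\quad\text{at every such contact point};
$$
compare \cite[Lemma 3.3]{CS}. Subsolutions are defined symmetrically, and equations involving $\cL$ are read through \eqref{Z}. Integrability is no restriction for large supersolutions: if $\int_\Omega v=+\infty$, the inequality fails at a minimum point of $v$.

\begin{lema}\label{touch}
Let $w,v\in C(\Omega)\cap L^1(\Omega)$, and let $v-w$ attain its minimum over $\Omega$ at $x$. Suppose that $\cL w+H(Dw)\le f\le\cL v+H(Dv)$ near $x$, and that $v$ or $w$ is $C^2$ near $x$. Then $w\le v$ in $\Omega$.
\end{lema}

\begin{proof}
Up to additive constants, the $C^2$ function is a test function for both $v$ and $w$ at $x$. Subtracting the two inequalities gives $0\le\cL(v-w)(x)$. Since $K-\kappa\ge0$ and $x$ is a minimum point, $\cL(v-w)(x)\le\lambda(v-w)(x)$.
\end{proof}

\subsection{Barriers.}
For $x,y\in\Omega$ set
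$$
R=d(x)+|x-y|,\qquad q=q(x,y)=\frac{R}{\min\{d(x),d(y)\}}.
$$
Since $d(x),d(y)\le R$, we have $q^{-1}\le d(y)/d(x)\le q$. All nonlocal tails will be controlled by the estimate
\begin{equation}\label{tail}
\sup_{x\in\Omega}\int_\Omega q^\sigma\,\frac{d(x)^{2s}}{R^{N+2s}}\,dy<\infty\qquad\text{for }0\le\sigma<1.
\end{equation}
Indeed, flattening the boundary gives $\int_{\Omega\cap B_t(x)}d^{-\sigma}\le Ct^{N-\sigma}$ for all $t>0$. Hence the shell $2^j\le R/d(x)<2^{j+1}$, $j\ge0$, contributes at most $C2^{j(\sigma-2s)}$.

\begin{lema}\label{power}
For $-1<a<2s-1$, let $p_a(t)=(t^a-1)/a$, with $p_0(t)=\log t$. Then, as $x\to\partial\Omega$, we have $\Ls[p_a(d)]=(b_a+o(1))\,d^{a-2s}$, where
\begin{equation}\label{ba}
b_a=\omega\int_0^1\frac{-p_a(t)\,(1-t^{2s-1-a})}{(1-t)^{1+2s}}\,dt>0,\qquad\omega=\int_{\R^{N-1}}K(z',1)\,dz'.
\end{equation}
\end{lema}

\begin{proof}
Let $r=d(x)$ be small and rotate the coordinates so that $Dd(x)=e_N$. Put $d_x(z)=d(x+rz)/r$ on $\Omega^x=(\Omega-x)/r$. Since $p_a(rt)-p_a(r)=r^ap_a(t)$,
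$$
r^{2s-a}\Ls[p_a(d)](x)=-\PV\int_{\Omega^x}p_a(d_x(z))K(z)\,dz.
$$
The signed distance is $C^2$ near $\partial\Omega$. So, as $r\to0$, we have $d_x\to1+z_N$ in $C^2(\overline B_{1/2})$, and $\mathbf 1_{\Omega^x}p_a(d_x)\to\mathbf 1_{\{z_N>-1\}}p_a(1+z_N)$ almost everywhere. The first fact lets us pass to the limit in $B_{1/2}$.

Outside $B_{1/2}$ the measure $K(z)\,dz$ is finite, and $|p_a(d_x(z))|\le Cq(x,x+rz)^\sigma$ for a fixed $\sigma\in(|a|,1)$. By \eqref{tail}, the integrands are bounded in $L^\theta$ of this measure for $1<\theta<1/\sigma$. Vitali's theorem applies, and the limit is
$$
-\PV\int_{\{z_N>-1\}}p_a(1+z_N)K(z)\,dz=\omega\,\PV\int_0^\infty\frac{-p_a(t)}{|1-t|^{1+2s}}\,dt.
$$
Here Fubini's theorem is used after subtracting the odd function $z_N\mathbf 1_{\{|z_N|<1/2\}}$ from $p_a(1+z_N)$.

Finally, substitute $t\mapsto1/t$ on $(1+\epsilon,\infty)$ and use $p_a(1/t)=-t^{-a}p_a(t)$. The interval between $1-\epsilon$ and $1/(1+\epsilon)$ contributes $O(\epsilon^{2-2s})$, and we obtain \eqref{ba}. The integrand there is positive.
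\end{proof}

\begin{lema}\label{barriers}
$(i)$ If $0<t<C_0<t'$, then $F[tg-M]\le f-1$ and $F[t'g+M]\ge f+1$ in $\Omega$ for all large $M$.

\noindent
$(ii)$ There are $\mu,M>0$ and bounded functions $\psi_\delta\in C^2(\Omega)$, $0<\delta<1$, such that $F[\psi_\delta]\le f$ in $\Omega$ and $\psi_\delta\to\mu g-M$ pointwise as $\delta\to0$.
\end{lema}

\begin{proof}
$(i)$ The function $g+\gamma_*p_{-\gamma}(d)$ is constant, and $Zg=O(g)$. By Lemma \ref{power} and \eqref{exp},
$$
F[tg]=\big((\gamma_*t)^m-b_{-\gamma}\gamma_*t+o(1)\big)\,d^{-\gamma-2s}\quad\text{for every }t>0.
$$
By \eqref{f} and \eqref{C0}, $F[tg]-f$ tends to $-\infty$ at the boundary if $t<C_0$, and to $+\infty$ if $t>C_0$. It is continuous in $\Omega$, so adding a constant gives the claim.

$(ii)$ Let $\beta=s-1/2$ and write $g=G(d^\beta)$, where $G(t)=t^{-\gamma/\beta}$ if $\gamma>0$ and $G(t)=-\beta^{-1}\log t$ if $\gamma=0$. The function $G$ is convex and decreasing, and $|G|\le C|G'|$ on $(0,2)$. Put
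$$
g_\delta=G(d^\beta+\delta),\qquad Q=|G'(d^\beta+\delta)|.
$$
Convexity gives $g_\delta(x)-g_\delta(y)\le-Q(x)\big(d(x)^\beta-d(y)^\beta\big)$, and therefore
\begin{equation}\label{cc}
\Ls g_\delta\le-Q\,\Ls d^\beta\quad\text{in }\Omega.
\end{equation}
Near the boundary, $|Dg_\delta|=\beta Qd^{\beta-1}\le|Dg|\le d^{-\gamma-1}$. Also, $g_\delta$ is bounded in $L^1(\Omega)$. Using \eqref{cc}, Lemma \ref{power} and \eqref{exp}, we find that
$$
\Ls g_\delta\le-\tfrac12b_\beta\,d^{1-2s}|Dg_\delta|,\qquad|Dg_\delta|^m\le d^{1-2s}|Dg_\delta|,\qquad Zg_\delta\le C|Dg_\delta|+C
$$
in a boundary strip. Neither the strip nor $C$ depends on $\delta$. Choose $\mu^{m-1}=b_\beta/4$. Then, in a thinner strip,
$$
F[\mu g_\delta]\le\mu|Dg_\delta|\big(C-\tfrac14b_\beta\,d^{1-2s}\big)+\mu C\le\mu C.
$$
Outside this strip, $g_\delta$, $Dg_\delta$ and $Q$ are bounded uniformly in $\delta$, so \eqref{cc} bounds $F[\mu g_\delta]$ from above there too. As $f$ is bounded below, $\psi_\delta=\mu g_\delta-M$ has the required properties for large $M$.
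\end{proof}

\subsection{Regularity estimates.}
In this subsection equations hold in the sense of distributions. Write
$$
\|v\|_*=\sup_{B_2}|v|+\int_{\R^N}\frac{|v(z)|}{(1+|z|)^{N+2s}}\,dz.
$$
We quote three linear facts from Ros-Oton and Serra \cite[Corollaries 2.5 and 2.4, Proposition 1.1]{RS}. In the first two, $\|v\|_*<\infty$ and $(-\Delta)^sv=h$ in $B_2$. They are stated there for smooth $v$ and extend by mollification.
\begin{itemize}
\item[(R1)] If $0<\alpha<2s-1$, then $\|v\|_{C^{1,\alpha}(\overline B_{1/2})}\le C(\|v\|_*+\|h\|_{L^\infty(B_2)})$.
\item[(R2)] If $v,h\in C^\beta(\overline B_2)$ and neither $\beta$ nor $\beta+2s$ is an integer, then $v\in C^{\beta+2s}(\overline B_{1/2})$.
\item[(R3)] If $U$ is a bounded $C^2$ domain, $v\in H^s(\R^N)$ vanishes outside $U$, and $v$ is a weak solution of $(-\Delta)^sv=h\in L^\infty(U)$, then $v\in C^s(\R^N)$.
\end{itemize}

We approximate the Hamiltonian by
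$$
H_\epsilon(p)=\frac{|p|^m}{1+\epsilon|p|^m},\qquad\epsilon\ge0.
$$
This function is locally Lipschitz, smooth for $p\neq0$, and bounded if $\epsilon>0$. Suppose that $f$ is smooth in $\Omega$ and that $u\in L^1(\Omega)$ is a $C^1$ solution of $\cL u+H_\epsilon(Du)=f$ in an open subset of $\Omega$. Then \emph{$u$ is a $C^2$ solution there}. Indeed, by \eqref{kill}, \eqref{Z} and (R1), $Du$ is locally H\"older continuous, and each application of (R2) gains $2s-1>0$ derivatives until $C^2$ is reached.

\begin{lema}\label{local}
Let $\epsilon\ge0$, $T\ge1$, and let $v:\R^N\to\R$ be $C^1$ in $B_2$, with
$$
\|v\|_*\le T,\qquad|(-\Delta)^sv+H_\epsilon(Dv)|\le T\quad\text{in }B_2.
$$
$(a)$ We have $|Dv(0)|\le C(N,s,m,T)$.

\noindent
$(b)$ If $m=2s$ and $\epsilon=0$, then $|Dv(0)|^{2s}\le C(N,s)\,T$.
\end{lema}

\begin{proof}
If either claim fails, there are $v_j,\epsilon_j,T_j$ as in the statement with $|Dv_j(0)|^{2s}/T_j\to\infty$. In case $(a)$ we have $T_j=T$, and in case $(b)$ we have $\epsilon_j=0$. Let $x_j$ maximize $(1-|x|)|Dv_j(x)|$ over $\overline B_1$, and put
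$$
r_j=1-|x_j|,\qquad P_j=|Dv_j(x_j)|,\qquad L_j=r_jP_j.
$$
Then $P_j\ge L_j\ge|Dv_j(0)|\to\infty$ and $T_jL_j^{-2s}\to0$. Define
$$
V_j(z)=v_j(x_j+z/P_j)-v_j(x_j)\ \text{ for }|z|<L_j/2,\qquad V_j(z)=0\ \text{ otherwise}.
$$
By the choice of $x_j$, we have $|DV_j(0)|=1$ and $|DV_j(z)|\le(1-|z|/L_j)^{-1}$ for $|z|<L_j/2$. In particular $|V_j(z)|\le2|z|$ in $\R^N$. In $B_{L_j/4}$, the part of $v_j$ that was cut off contributes to the rescaled equation at most
$$
CP_j^{-2s}\int_{|y-x_j|\ge r_j/2}\frac{|v_j(y)-v_j(x_j)|}{|y-x_j|^{N+2s}}\,dy\le CT_jL_j^{-2s}.
$$
Hence
$$
(-\Delta)^sV_j+P_j^{m-2s}H_{\epsilon_jP_j^m}(DV_j)=O(T_jL_j^{-2s})\quad\text{in }B_{L_j/4}.
$$
Since $m\le2s$, a subsequence of these Hamiltonians converges locally uniformly to a function $H$, which is either $0$ or $H_{\epsilon_*}$ for some $\epsilon_*\ge0$. In case $(b)$, $H(p)=|p|^m$. By (R1), a further subsequence of $V_j$ converges in $C^1_{\loc}(\R^N)$ to a function $V$. The tails converge by dominated convergence, because $2s>1$. Thus
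$$
(-\Delta)^sV+H(DV)=0\ \text{ in }\R^N,\qquad|DV|\le1=|DV(0)|,\qquad V(0)=0.
$$

Near the origin $DV\ne0$, so $V$ is smooth there by (R1) and (R2). Let $e=DV(0)$. The function $w=e\cdot DV$ attains its maximum $1$ at the origin, so $Dw(0)=0$. Differentiating the equation in the direction $e$, we get
$$
\int_{\R^N}(1-w(z))K(z)\,dz=(-\Delta)^sw(0)=-DH(e)\cdot Dw(0)=0.
$$
Therefore $w\equiv1$, which forces $DV\equiv e$ and $V(z)=e\cdot z$. In case $(a)$ this contradicts $|V|\le2T$. In case $(b)$ it contradicts the equation, since $(-\Delta)^sV=0$ and $H(e)=1$.
\end{proof}

The lemma is applied after the following rescaling. Let $x\in\Omega$ and $r=d(x)/4$, and suppose that $\Ls u+H_\epsilon(Du)=h$ in $B_{2r}(x)$. Put
\begin{equation}\label{resc}
v(z)=r^\gamma\big(u(x+rz)-u(x)\big)\,\mathbf 1_\Omega(x+rz).
\end{equation}
Then $Dv(0)=r^{\gamma+1}Du(x)$. By \eqref{exp} and \eqref{kill}, with $\epsilon'=\epsilon r^{-\gamma-2s}$,
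\begin{equation}\label{resceq}
\big|(-\Delta)^sv+H_{\epsilon'}(Dv)\big|\le r^{\gamma+2s}\sup_{B_{2r}(x)}|h|+C\|v\|_*\quad\text{in }B_2.
\end{equation}

\begin{lema}\label{compact}
Let $\delta_j,\epsilon_j\ge0$ tend to $0$, and let $f_j\to f$ locally uniformly in $\Omega$. Suppose that $|u_j|\le Ag$ in $\Omega$ and that $u_j$ is a $C^1$ solution of $\cL u_j+H_{\epsilon_j}(Du_j)=f_j$ in $\Omega_{\delta_j}$. Then a subsequence converges in $C^1_{\loc}(\Omega)$ and in $L^1(\Omega)$ to a solution $u\in C^{1,\alpha}_{\loc}(\Omega)$ of $F[u]=f$.
\end{lema}

\begin{proof}
Use \eqref{resc} and \eqref{resceq} with $h=f_j-Zu_j$. By Lemma \ref{local}$(a)$, the gradients $Du_j$ are locally uniformly bounded. Then (R1) gives local $C^{1,\alpha}$ bounds. We conclude by the Arzel\`a-Ascoli theorem and dominated convergence.
\end{proof}

The gradient bound at the boundary is immediate when $\gamma>0$. When $\gamma=0$, the growth of $u$ does not by itself bound the functions \eqref{resc}, and we use the sublinear estimate of Lemma \ref{local}$(b)$.

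\begin{prop}\label{grad}
Let $u\in C^1(\Omega)$ solve $\Ls u+|Du|^m=h$, where $h\in C(\Omega)$. Suppose that $u/g\to C_0$ and $d^{\gamma+2s}h\to C_1$ at $\partial\Omega$. Then $\limsup_{x\to\partial\Omega}d^{\gamma+1}|Du|$ is bounded by a constant depending only on $\Omega,N,s,m$ and $C_1$.
\end{prop}

\begin{proof}
Here $C$ depends only on $\Omega,N,s,m$, while $C'$ may also depend on $u$ and $h$. With $\sigma=\max\{\gamma,1/2\}$ and $r=d(x)/4$, set
$$
\Theta(x)=d(x)^\gamma\sup_{y\in\Omega}\frac{|u(y)-u(x)|}{q(x,y)^\sigma},\qquad E(x)=\sup_{B_{2r}(x)}d^{\gamma+2s}|h|.
$$
The function $E$ is bounded and tends to $C_1$ at $\partial\Omega$. By \eqref{tail}, and since $q(x,\cdot)\le3$ in $B_{2r}(x)$, the function \eqref{resc} satisfies $\|v\|_*\le C\Theta(x)$. So Lemma \ref{local} applies to it with $T=C(1+E(x)+\Theta(x))$.

If $\gamma>0$, then $|u|\le(C_0+1)d^{-\gamma}+C'$, whence $\Theta\le2(C_0+1)+2C'd^\gamma$. Part $(a)$ of the lemma gives the result.

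Now let $\gamma=0$. Part $(b)$ gives
\begin{equation}\label{sub}
(d\,|Du|)^{2s}\le C(1+E+\Theta)\quad\text{in }\Omega.
\end{equation}
We claim that, for $0\le\eta\le1/4$ and $M,\delta>0$,
\begin{equation}\label{chain}
|Du|\le Md^{-1-\eta}\ \text{ in }\{d<\delta\}\quad\Longrightarrow\quad\Theta\le CMd^{-\eta}+C'_\delta\,d^{1/4}\ \text{ in }\Omega,
\end{equation}
where $C'_\delta$ does not depend on $M$ or $\eta$.

Choose $R_0<\delta/6$ so small that $Dd(x)\cdot Dd(z)\ge1/2$ whenever $x,z\in\Omega$, $d(x)\le R_0$ and $|z-x|\le5R_0$. Given $x,y\in\Omega$, let $\ell=\min\{d(x),d(y)\}$, so that $q=R/\ell$. If $R>R_0$, then
$$
|u(x)-u(y)|\le C'\ell^{-1/4}\le C'R_0^{-1/2}d(x)^{1/4}q^{1/2}.
$$
If $R\le R_0$, let $\nu=Dd(x)$ and join $x$ to $y$ by the polygon with vertices $x$, $x+4R\nu$, $y+4R\nu$, $y$. On the first and last sides, $d\ge\ell+t/2$ at distance $t$ from $x$ and from $y$, respectively. The middle side has length at most $R$ and starts at a point where $d\ge2R$, so $d\ge R$ on it. The polygon thus lies in $\Omega$, and $d\le6R<\delta$ along it. Integrating the gradient and using $d(x)/\ell\le q$, we get
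$$
|u(x)-u(y)|\le M\ell^{-\eta}\big(1+4\log(1+2q)\big)\le CMd(x)^{-\eta}q^{1/2}.
$$
This proves \eqref{chain}.

Since $|u|\le C'g$ and $g(y)\le g(x)+\log q$, we have $\Theta\le C'g$. By \eqref{sub}, the number $M_\eta=\sup_\Omega d^{1+\eta}|Du|$ is finite for $0<\eta\le1/4$. Insert \eqref{chain}, with $\delta=1$ and $M=M_\eta$, into \eqref{sub}, and multiply by $d^{2s\eta}\le d^\eta\le1$. This gives $M_\eta^{2s}\le C'(1+M_\eta)$, with $C'$ independent of $\eta$. As $2s>1$, the numbers $M_\eta$ remain bounded as $\eta\to0$. Hence $M_*=\limsup_{x\to\partial\Omega}d\,|Du|$ is finite.

Finally, use \eqref{chain} with $\eta=0$, $M=M_*+1$ and $\delta$ small. Then \eqref{sub} gives $M_*^{2s}\le C(1+C_1+M_*)$, and the result follows.
\end{proof}

\section{The discounted problem.}\label{secdis}

In this section, subsolutions and supersolutions are those of $F[u]=f$ in $\Omega$, in the viscosity sense.

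\begin{prop}\label{comp}
Let $v$ be a large supersolution, and let $w$ be a subsolution with $w\le Ag$ for some constant $A$. If $v$ or $w$ belongs to $C^2(\Omega)$, then $w\le v$ in $\Omega$.
\end{prop}

\begin{proof}
Take $\mu$, $M$ and $\psi_\delta$ from Lemma \ref{barriers}$(ii)$. We may assume that $A\ge\mu$. For $0\le\tau<1$, the function $\tau w+(1-\tau)\psi_\delta$ is a subsolution, by convexity. Indeed, if $\tau>0$ and $\varphi$ touches it from above, then $(\varphi-(1-\tau)\psi_\delta)/\tau$ touches $w$ from above.

Suppose that $v-\tau w$ is large, as is the case for $\tau=0$. Since $\psi_\delta$ is bounded, the function $v-\tau w-(1-\tau)\psi_\delta$ attains its minimum in $\Omega$. By Lemma \ref{touch} it is nonnegative. Letting $\delta\to0$, we obtain
\begin{equation}\label{slide}
v-\tau w\ge(1-\tau)(\mu g-M).
\end{equation}
Put $\tau'=\tau+(1-\tau)\mu/(2A)$. Then $v-\tau'w\ge(1-\tau)(\mu g/2-M)$, so $v-\tau'w$ is large too. Since $1-\tau'=(1-\tau)(1-\mu/(2A))$, iteration yields \eqref{slide} along a sequence $\tau\to1$. In the limit, $v\ge w$.
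\end{proof}

\begin{teo}\label{main}
Let $\lambda>0$ and $\kappa\in[0,\kappa_0]$. The equation $F[u]=f$ has a viscosity solution $u\in C^{1,\alpha}_{\loc}(\Omega)$ that satisfies \eqref{rates}. Moreover,
\begin{equation}\label{star}
w\le u\le v\quad\text{in }\Omega
\end{equation}
for every large supersolution $v$ and every subsolution $w$ with $\sup_\Omega w/g<\infty$. If $f$ is locally H\"older continuous, then $u\in C^{2s+\alpha}_{\loc}(\Omega)$ for some $\alpha>0$.
\end{teo}

\begin{proof}
Let $\underline U=\frac12C_0g-M$ and $\overline U=2C_0g+M$, with $M>0$ given by Lemma \ref{barriers}$(i)$.

\smallskip
\noindent\textit{Step 1: if $f$ is smooth in $\Omega$, there is a $C^2$ solution between $\underline U$ and $\overline U$.}
Fix a small $\delta>0$. Choose $\epsilon\in(0,\delta)$ so that $H_\epsilon(D\overline U)\ge|D\overline U|^m-1$ in $\Omega_\delta$. Then $\underline U$ is a subsolution and $\overline U$ is a supersolution of
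\begin{equation}\label{approx}
\cL u+H_\epsilon(Du)=f\quad\text{in }\Omega_\delta.
\end{equation}

Let $X$ be the space of functions in $H^s(\R^N)$ that vanish outside $\Omega_\delta$. The quadratic form of $\cL$ is
$$
\lambda\int_\Omega v^2+\frac12\iint_{\Omega\times\Omega}(v(x)-v(y))^2\big(K(x-y)-\kappa\big)\,dx\,dy.
$$
On $X$ it is at least $\lambda\|v\|_{L^2}^2$. By \eqref{kill} and \eqref{Z}, it differs from $\|(-\Delta)^{s/2}v\|_{L^2}^2$ by at most $C_\delta\|v\|_{L^2}^2$. So it is coercive, and $\cL v=h$ in $\Omega_\delta$ has a unique weak solution $v=Sh\in X$, which depends continuously on $h\in L^2(\Omega_\delta)$. For bounded $h$, testing with $(\pm Sh-\|h\|_\infty/\lambda)^+$ gives $|Sh|\le\|h\|_\infty/\lambda$. Hence $|(-\Delta)^sSh|\le C_\delta\|h\|_\infty$ in $\Omega_\delta$. By (R3), $Sh$ is continuous in $\R^N$. By (R1), $S$ maps bounded subsets of $L^\infty(\Omega_\delta)$ to precompact subsets of $C^1_{\loc}(\Omega_\delta)$.

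Since $H_\epsilon$ is bounded, the map
$$
\mathcal Th=f-\cL\underline U-H_\epsilon(D\underline U+DSh)
$$
satisfies $|\mathcal Th|\le B$ in $\Omega_\delta$, with $B$ independent of $h$. By the properties of $S$ and dominated convergence, $\mathcal T$ is a continuous compact map of the closed convex set $\{h\in L^2(\Omega_\delta):|h|\le B\}$ into itself. Schauder's theorem gives a fixed point $h$.

The function $u_\delta=\underline U+Sh$ is continuous in $\Omega$ and equals $\underline U$ outside $\Omega_\delta$. It solves \eqref{approx}, and so it is $C^2$ in $\Omega_\delta$. If $u_\delta-\underline U$ or $\overline U-u_\delta$ were negative somewhere, it would attain a negative minimum in $\Omega_\delta$, contrary to Lemma \ref{touch}. Thus $\underline U\le u_\delta\le\overline U$. Letting $\delta\to0$, Lemma \ref{compact} gives a solution in $\Omega$ with the same bounds. It is $C^2$ because $f$ is smooth.

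\smallskip
\noindent\textit{Step 2: continuous $f$.}
Using a partition of unity, choose $f_j\in C^\infty(\Omega)$ with $|f_j-f|\le1/j$. These functions satisfy \eqref{f}. Let $u_j$ be the corresponding solutions from Step 1. For the source $f$, the function $u_j+1/(j\lambda)$ is a large $C^2$ supersolution, and $u_j-1/(j\lambda)$ is a $C^2$ subsolution that is $O(g)$. Proposition \ref{comp} gives
$$
w-\frac1{j\lambda}\le u_j\le v+\frac1{j\lambda}
$$
for all $v,w$ as in the statement. Taking $w=\underline U$ and $v=\overline U$, we see that $|u_j|\le Ag$ with $A$ independent of $j$. By Lemma \ref{compact}, a subsequence converges to a distributional solution $u\in C^{1,\alpha}_{\loc}(\Omega)$, and \eqref{star} holds.

The function $u$ is also a viscosity solution, by the usual stability argument. If $\varphi$ touches $u$ strictly at $x$ in a ball, then $u_j-\varphi$ has extremum points $x_j\to x$ in that ball. The inequalities at $x_j$ pass to the limit, because $u_j\to u$ locally uniformly and in $L^1(\Omega)$. If $f$ is locally H\"older continuous, then so is $(-\Delta)^su=f+ku-Zu-|Du|^m$, and (R2) gives $u\in C^{2s+\alpha}_{\loc}(\Omega)$.

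\smallskip
\noindent\textit{Step 3: boundary behavior.}
For $0<t<C_0<t'$, Lemma \ref{barriers}$(i)$ and \eqref{star} give $tg-M\le u\le t'g+M$, with $M$ depending on $t$ and $t'$. Hence $u/g\to C_0$. Since $Zu=O(g)$, Proposition \ref{grad} applies with $h=f-Zu$ and gives the gradient bound in \eqref{rates}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo1}]
Take $\kappa=0$ in Theorem \ref{main}. Every large solution can serve as $v$ in \eqref{star}. If it is in the $\gamma$-class, it can also serve as $w$, and so it equals $u$.
\end{proof}

\section{The ergodic problem}\label{secerg}

From now on take $\kappa=\kappa_0$ and $\lambda=\kappa_0|\Omega|$. By \eqref{Z},
$$
F[v]=\Ls v+|Dv|^m+\kappa_0\int_\Omega v.
$$
Let $u$ be the solution given by Theorem \ref{main}, and define
$$
c=\kappa_0\int_\Omega u.
$$
Then $(u,c)$ solves \eqref{E}-\eqref{BU}. It satisfies \eqref{rates} and has the regularity stated in Theorem \ref{teo2}.

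\section{Qualitative properties of the ergodic problem}\label{secqual}

Given $v\in C(\Omega)\cap L^1(\Omega)$ and $\rho\in\R$, let $\hat v=v+a$, where the constant $a$ is chosen so that $\kappa_0\int_\Omega\hat v=\rho$. Then $v$ is a subsolution (supersolution) of $\Ls v+|Dv|^m=f-\rho$ if and only if $\hat v$ is a subsolution (supersolution) of $F[\hat v]=f$.

\subsection{Characterization of the ergodic constant.}
Suppose that $v$ is large and $\Ls v+|Dv|^m\ge f-\rho$. Then \eqref{star} gives
\begin{equation}\label{last}
u\le\hat v\quad\text{in }\Omega,\qquad\text{and hence}\qquad\rho-c=\kappa_0\int_\Omega(\hat v-u)\ge0.
\end{equation}
The value $\rho=c$ is attained with $v=u$. This proves \eqref{char}.

\subsection{On uniqueness.}
Let $(v,c')$ solve \eqref{E}-\eqref{BU}, and take $\rho=c'$. The inequality $u\le\hat v$ in \eqref{last} is the minimality statement.

If $c'=c$, then by \eqref{last} the continuous function $\hat v-u\ge0$ has zero integral. So $\hat v=u$, and in particular $v$ is in the $\gamma$-class.

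If $v$ is in the $\gamma$-class, then $\hat v$ can serve as $w$ in \eqref{star}. Again $\hat v=u$, and integration gives $c'=c$. This completes the proof of Theorem \ref{teo2}.\qed

\end{document}
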